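\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\bT}{\mathbf T}
\newcommand{\Hilb}{\operatorname{Hilb}}
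\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HQ}{/\!\!/_{\mathrm H}\,}
\newcommand{\CQ}{/\!\!/_{\mathrm{Ch}}\,}

\begin{document}

\title{Chow and Hilbert quotients by translations and homotheties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gallardo and Giansiracusa proved that, over $\mathbb C$, the Chen--Gibney--Krashen space $T_{d,n}$ is the normalization of the Chow quotient of $(\PP^d)^n$ by the group of translations and homotheties. They asked whether the normalization is necessary. We show that it is not: in every characteristic, both the Chow quotient and the Hilbert quotient are isomorphic to $T_{d,n}$. More generally, we determine both quotients for the group generated by homotheties and an arbitrary linear space of translations, acting on an arbitrary product of projective spaces. They are always normal and Cohen--Macaulay. Finally, we prove that $T_{d,n}$ is a fine moduli space, over $\ZZ$, of invariant subschemes of $(\PP^d)^n$.
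\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of arbitrary characteristic, $\PP(W)$ is the space of lines in $W$, and $[n]=\{1,\dots,n\}$.

Let a connected algebraic group $G$ act on a projective variety $X$. The closures of general orbits define points of the Hilbert scheme and of the Chow variety of $X$. The closures of these two sets of points, with their reduced structures, are the \emph{Hilbert quotient} $X\HQ G$ and the \emph{Chow quotient} $X\CQ G$ \cite{Kap}. Neither is normalized. We realize the Chow variety by Chow forms with respect to a projective embedding of $X$. Our results hold for every choice of embedding.

\subsection{Previous results}
Chen, Gibney and Krashen \cite{CGK} constructed a smooth projective variety $T_{d,n}$ whose points are stable $n$-pointed rooted trees of $d$-dimensional projective spaces. It compactifies the space of $n$ distinct points of $\A^d$ modulo the group $G_d=\Ga^d\rtimes\Gm$ of translations and homotheties, and $T_{1,n}\cong\overline M_{0,n+1}$. The group $G_d$ consists of the automorphisms of $\PP^d$ that fix the hyperplane at infinity pointwise.

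Kapranov \cite{Kap} proved over $\mathbb C$ that $\overline M_{0,n}$ is the Chow quotient and the Hilbert quotient of $(\PP^1)^n$ by $\mathrm{PGL}_2$. Giansiracusa and Gillam \cite{GiGi} proved this in every characteristic. For $T_{d,n}$, the best previous result that I know is the main theorem of Gallardo and Giansiracusa \cite{GG}:
\begin{quote}
Over $\mathbb C$, the variety $T_{d,n}$ is isomorphic to the \emph{normalization} of $(\PP^d)^n\CQ G_d$. For $d=1$ the normalization can be omitted.
\end{quote}
(They use the preimage of $G_d$ in $\mathrm{SL}_{d+1}$, which has the same orbits.) They leave open whether the normalization is necessary for $d>1$ \cite[Remark 1.1]{GG}. Later theorems of the same type are also stated up to normalization, for example \cite[Theorem 1.4]{AG} for line arrangements and \cite[Theorem 4.4]{DRZ} for multiscale differentials.

\subsection{New results}
The first theorem answers the question of \cite{GG}.

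\begin{mainthm}\label{A}
For all $d\ge1$ and $n\ge2$, in every characteristic, the map sending a general configuration to its orbit closure extends to isomorphisms
\[
T_{d,n}\;\cong\;(\PP^d)^n\HQ G_d\;\cong\;(\PP^d)^n\CQ G_d .
\]
In particular, the Chow quotient itself is smooth.
\end{mainthm}

This is a special case of a theorem about arbitrary linear spaces of translations. Let $V_1,\dots,V_n$ be nonzero finite-dimensional vector spaces, let $V=\bigoplus V_i$, and let $L\subsetneq V$ be any linear subspace. The group $G=L\rtimes\Gm$ acts on
\[
X=\prod_{i=1}^n\PP(k\oplus V_i)\qquad\text{by}\qquad (s,t)\cdot([a_i:v_i])_i=([a_i:tv_i+a_is_i])_i .
\]
We identify $V$ with the open subset of $X$ where all $a_i\ne0$. For $\emptyset\ne S\subseteq[n]$, put $V_S=\bigoplus_{i\in S}V_i$. Write $p\mapsto p_S$ for the projection $V\to V_S$, let $L_S$ be the image of $L$, and put
\[
Q_S=V_S/L_S,\qquad \cA=\{S: Q_S\ne0\}.
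\]
Let $Y_L$ be the closure of the image of the rational map
\[
\PP(V/L)\dashrightarrow\prod_{S\in\cA}\PP(Q_S),\qquad [p]\longmapsto([p_S])_{S\in\cA}.
\]
This is a model of a subspace arrangement of the kind considered in \cite{DP}. It need not be smooth (Example \ref{ex:sing}).

\begin{mainthm}\label{B}
For every $L\subsetneq V$, the rational map $[p]\mapsto\overline{Gp}$ extends to isomorphisms
\[
Y_L\;\cong\;X\HQ G\;\cong\;X\CQ G .
\]
These varieties are normal and Cohen--Macaulay. Every subscheme of $X$ parametrized by $X\HQ G$ is reduced and Cohen--Macaulay.
\end{mainthm}

Theorem \ref{A} is the case where $V_i=k^d$ and $L$ is the diagonal. Another case removes the normalization from the theorem of Ascher and Gallardo (Example \ref{ex:AG}).

The Hilbert quotient is defined as a reduced closure, so Theorem \ref{A} does not say which subschemes, or which families of subschemes, it parametrizes. The third theorem does. Let $\bT_{d,n}$ be the natural model of $T_{d,n}$ over $\ZZ$, recalled in Section \ref{sec:T}. Put $|u|=\sum u_i$ and
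\[
P_{d,n}(u_1,\dots,u_n)=\binom{|u|+d+1}{d+1}-\sum_{i=1}^n\binom{u_i+d}{d+1}.
\]

\begin{mainthm}\label{C}
Let $d\ge1$ and $n\ge2$. The scheme $\bT_{d,n}$ represents the functor that assigns to a noetherian scheme $B$ the set of $G_d$-invariant closed subschemes $\cZ\subseteq(\PP^d)^n\times B$, flat over $B$, whose fibres have multigraded Hilbert polynomial $P_{d,n}$ and meet $(\A^d)^n$.

In particular, over any field, $T_{d,n}$ is scheme-theoretically a connected component of the $G_d$-fixed subscheme of $\Hilb((\PP^d)^n)$.
\end{mainthm}

Thus every such subscheme is a limit of general orbit closures, and its invariant deformations are unobstructed.

\subsection{Method and credits}
In \cite{GG} a morphism is constructed from the moduli space to the quotient. We construct one in the opposite direction. From an invariant subscheme we keep only the equations of weight one for $\Gm$, and these give a point of $\prod\PP(Q_S)$. A dimension count shows that the resulting morphism $X\HQ G\to Y_L$ is finite. Its target is normal, so Zariski's Main Theorem gives an isomorphism.

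The main external input is Brion's theorem on multiplicity-free varieties \cite{Br}. The tools in Section \ref{sec:tools} are essentially known. Lemma \ref{lem:mf} is in the spirit of \cite{Kap,Li}. The Borel fixed point argument in Proposition \ref{prop:CS} follows Cartwright and Sturmfels \cite{CS}; see also \cite{AST}, where the polynomial $P_{2,n}$ appears. Comparisons of Hilbert and Chow quotients like Lemma \ref{lem:HC} go back to \cite{Kap}. We include proofs valid in every characteristic. The screens and charts of Section \ref{sec:T} come from \cite{FM,CGK}. The proofs of Theorems \ref{A}--\ref{C} use no result of \cite{GG}.

\section{Multiplicity-free varieties and Chow forms}\label{sec:tools}

In this section $X=\PP(W_1)\times\dots\times\PP(W_n)$ is any product of projective spaces over $k$. The \emph{Hilbert polynomial} of a closed subscheme $Z$ is $u\mapsto\chi(\cO_Z(u))$, for $u\in\ZZ^n$. Subschemes with Hilbert polynomial $P$ are parametrized by a projective scheme $\Hilb_P(X)$.

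Let $\dim Z=e$, and let $m\in\NN^n$ with $|m|=e$. The \emph{multidegree} $\deg_mZ$ is the intersection number of $Z$ with a general product of linear subspaces of codimensions $m_1,\dots,m_n$. The multidegrees are nonnegative and not all zero. They are additive over the $e$-dimensional components of $Z$, and are determined by the Hilbert polynomial. An integral $Z$ is \emph{multiplicity-free} if all its multidegrees are at most $1$.

Fix coordinates $x_{i0},x_{i1},\dots$ on $W_i$, and let $R=k[x_{ij}]$ with its $\ZZ^n$-grading. The \emph{Schubert varieties} of $X$ are the products $\prod\PP^{m_i}$ defined by the primes $\mathfrak p_m=(x_{ij}:j>m_i)$. They are exactly the irreducible closed subsets stable under a suitable Borel subgroup $\mathbf B\subseteq\prod\mathrm{SL}(W_i)$.

\begin{theorem}[Brion {\cite[Theorem 1]{Br}}]\label{thm:Brion}
In any characteristic, a multiplicity-free subvariety of $X$ is normal and Cohen--Macaulay. It admits a flat degeneration in $X$ to a reduced Cohen--Macaulay union of Schubert varieties.
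\end{theorem}

\begin{lemma}\label{lem:mf}
Let $f_i\colon W\to W_i$ be linear maps. Suppose that $[w]\mapsto([f_i(w)])_i$ is defined and is an immersion on a nonempty open set $O\subseteq\PP(W)$. Then the closure $Z$ of its image is multiplicity-free.
\end{lemma}

\begin{proof}
Regard $O$ as a smooth dense open subset of $Z$. A general product of linear subspaces of total codimension $\dim Z$ meets $Z$ in a finite scheme contained in $O$. The length of this scheme is the multidegree. The scheme is the intersection of $O$ with a linear subspace of $\PP(W)$, so it is empty or a reduced point.
\end{proof}

\begin{proposition}\label{prop:CS}
Let $P$ be the Hilbert polynomial of a multiplicity-free subvariety of $X$ of dimension $e$. Every closed subscheme $Z\subseteq X$ with Hilbert polynomial $P$ has the following properties.
\begin{enumerate}
\item[(a)] $H^j(X,\cI_Z(u))=H^j(Z,\cO_Z(u))=0$ for all $j>0$ and $u\in\NN^n$.
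\item[(b)] $\cI_Z(1,\dots,1)$ is globally generated.
\item[(c)] $Z$ is reduced, Cohen--Macaulay and of pure dimension $e$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Z_0$ be the degeneration given by Theorem \ref{thm:Brion}. It has Hilbert polynomial $P$. We first treat $Z_0$.

Let $I$ be an intersection of one or more of the primes $\mathfrak p_m$, with zero scheme $Z(I)$. We claim that for $u\in\NN^n$ the sheaf $\cO_{Z(I)}(u)$ has no higher cohomology, and that $(R/I)_u$ maps isomorphically onto its global sections. This is clear for one prime. For $I=I'\cap\mathfrak p$, use the exact sequence
\[
0\to R/I\to R/I'\oplus R/\mathfrak p\to R/(I'+\mathfrak p)\to0 .
\]
Sums of monomial ideals distribute over intersections, and $\mathfrak p_m+\mathfrak p_{m'}=\mathfrak p_{\min(m,m')}$. So $I'+\mathfrak p$ is an intersection of at most as many of these primes as $I'$ is. The claim follows by induction from the long exact cohomology sequence. It implies (a) for $Z_0$.

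Given a monomial in $I$, keep from each group of variables only the variable with the largest index that occurs, with exponent one. The result is still in $I$. Hence $I$ is generated in degrees at most $(1,\dots,1)$, which gives (b) for $Z_0$. A subscheme satisfying (a) is connected, and a connected Cohen--Macaulay scheme of finite type over $k$ is equidimensional. This gives (c) for $Z_0$.

Next, $Z_0$ is the only $\mathbf B$-fixed point of $\Hilb_P(X)$. Indeed, if $Z'$ is fixed, its irreducible components are Schubert varieties. Since $Z'$ has the same multidegrees as $Z_0$, it contains every component of $Z_0$. As $Z_0$ is reduced, $Z_0\subseteq Z'$ as schemes. The Hilbert polynomials agree, so $Z_0=Z'$.

By Borel's fixed point theorem, every nonempty $\mathbf B$-stable closed subset of $\Hilb_P(X)$ therefore contains $Z_0$. So a $\mathbf B$-stable open condition that holds at $Z_0$ holds everywhere. For each $u$, condition (a) is open by semicontinuity. Once (a) holds everywhere, the formation of $H^0(\cI_Z(1,\dots,1))$ commutes with base change, so (b) is open too. Being geometrically reduced and being Cohen--Macaulay are open conditions in flat proper families \cite[\S12.2]{EGA}. Pure dimensionality follows as for $Z_0$.
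\end{proof}

Let $Z\subseteq\PP^N$ be reduced of pure dimension $e$. Its \emph{Chow form} $F_Z$ is the squarefree polynomial on $\Hom(k^{N+1},k^{e+1})$, unique up to a scalar, that vanishes exactly at those $\varphi$ with $\PP(\ker\varphi)\cap Z\ne\emptyset$. It determines $Z$. In a flat family of such subschemes, $[F_Z]$ defines a morphism from the base to a projective space of forms \cite[\S5.4]{MFK}.

\begin{lemma}\label{lem:HC}
Let $H$ be an integral closed subscheme of $\Hilb(\PP^N)$ whose closed points are reduced subschemes of pure dimension $e$. Then the morphism $c\colon Z\mapsto[F_Z]$ is a closed immersion on $H$.
\end{lemma}

\begin{proof}
The morphism $c$ is proper and injective on closed points, so it suffices to show that it is injective on tangent spaces. Let $\xi\in\Hom(\cI_Z,\cO_Z)$ be a tangent vector to $H$ at $Z$ with $dc(\xi)=0$. Let $Z_\xi$ be the corresponding family over $k[\epsilon]$, where $\epsilon^2=0$, and put $F=F_Z$.

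The universal family over $H$ is reduced, being flat with reduced fibres over a reduced base. The scheme of triples $(Z',z,\varphi)$ with $Z'\in H$, $z\in Z'$ and $\varphi(z)=0$ is a vector bundle over the universal family, so it is reduced too. Therefore the equation $F_{Z'}(\varphi)=0$ holds on it scheme-theoretically. Pull this equation back along $\xi$, where the Chow form becomes a unit times $F$. For every $k[\epsilon]$-point $[z+\epsilon w]$ of $Z_\xi$ we obtain
\begin{equation}\label{eq:dF}
\varphi(z)=0\ \text{ and }\ \varphi'(z)+\varphi(w)=0\quad\Longrightarrow\quad dF_\varphi(\varphi')=0 .
\end{equation}
The same holds with the trivial deformation in place of $Z_\xi$.

Let $C$ be a component of $Z$. The pairs $([z],\varphi)$ with $[z]\in C$ and $\varphi(z)=0$ form an irreducible variety, which maps onto a component of the reduced hypersurface $F=0$. So a general $[z]\in C$ is a smooth point of $Z$, and $dF_\varphi\ne0$ for general $\varphi$ vanishing at $z$. Fix such a $z$, and let $\Theta\subseteq k^{N+1}$ be the affine cone over the embedded tangent space of $Z$ at $[z]$. It has dimension $e+1$ and contains $z$.

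For general $\varphi$ vanishing at $z$, the space $\varphi(\Theta)$ is a hyperplane in $k^{e+1}$. By \eqref{eq:dF} for the trivial deformation, $dF_\varphi$ vanishes on the hyperplane $\{\varphi':\varphi'(z)\in\varphi(\Theta)\}$. This hyperplane is therefore the kernel of $dF_\varphi$.

By smoothness, $[z]$ lifts to a point $[z+\epsilon w]$ of $Z_\xi$. Choosing $\varphi'$ with $\varphi'(z)=-\varphi(w)$ in \eqref{eq:dF} gives $\varphi(w)\in\varphi(\Theta)$. If $w\notin\Theta$, a general $\varphi$ vanishing at $z$ is injective on the $(e+1)$-dimensional space $(\Theta+kw)/kz$, which is a contradiction. So $w\in\Theta$, which says that the normal vector field $\xi$ vanishes at $[z]$. Thus $\xi$ vanishes on a dense open subset of $Z$. Since $Z$ is reduced, $\xi=0$.
\end{proof}

\section{Proof of Theorem \ref{B}}\label{sec:B}

We use the notation of Theorem \ref{B}, and put $r(S)=\dim L_S$ and $e=\dim L+1$.

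For $p\in V\setminus L$, the orbit closure $Z_p=\overline{Gp}$ is the closure in $X$ of the $e$-dimensional linear space $L+kp$. Lemma \ref{lem:mf}, with $W=k\oplus(L+kp)$ and $f_i(a,v)=(a,v_i)$, shows that $Z_p$ is multiplicity-free. The same lemma, with $W=V/L=Q_{[n]}$, shows that $Y_L$ is multiplicity-free. By Theorem \ref{thm:Brion}, \emph{$Y_L$ is normal and Cohen--Macaulay}.

Choose a dense open set $U\subseteq\PP(V/L)$ over which the $Z_p$ form a flat family and on which $p_S\notin L_S$ for all $S\in\cA$. We also regard $U$ as an open subset of $Y_L$. Let $P$ be the Hilbert polynomial of this family and $\tau\colon U\to\Hilb_P(X)$ its classifying morphism. The Hilbert quotient is $H=\overline{\tau(U)}$.

By Proposition \ref{prop:CS}, every member of $H$ is reduced, Cohen--Macaulay and of pure dimension $e$. By Lemma \ref{lem:HC}, the Chow form maps $H$ isomorphically onto its image, which is $X\CQ G$. It remains to prove that $H\cong Y_L$.

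\subsection{Equations of weight one}
Let $\mathbf 1_S\in\NN^n$ be the indicator vector of a nonempty set $S\subseteq[n]$, and put $R_S=H^0(X,\cO(\mathbf 1_S))$. Setting all $a_i=1$ identifies $R_S$ with the space of polynomials on $V_S$ of degree at most one in each $v_i$. The group $G$ acts on $R_S$ by substitution. The weight decomposition for $\Gm$ is the decomposition $R_S=\bigoplus_wR_S^w$ by total degree. We have $R_S^0=k$ and $R_S^1=V_S^*$, where $\lambda=(\lambda_i)\in V_S^*$ corresponds to the section
\begin{equation}\label{eq:lambda}
\sum_{i\in S}\lambda_i(v_i)\prod_{j\in S\setminus\{i\}}a_j .
\end{equation}

Let $B$ be noetherian, and let $\cZ\subseteq X\times B$ be a flat $G$-invariant family with Hilbert polynomial $P$ whose fibres contain $0\in V$. By Proposition \ref{prop:CS}(a) and cohomology and base change,
\[
\cK_S=\mathrm{pr}_{B*}\,\cI_\cZ(\mathbf 1_S)\subseteq R_S\otimes\cO_B
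\]
is a subbundle (that is, locally a direct summand) whose formation commutes with base change. It is $G$-stable. In particular it is a direct sum of subbundles $\cK_S^w\subseteq R_S^w\otimes\cO_B$. Define
\[
\cM_S=(\cK_S^1)^\perp\subseteq V_S\otimes\cO_B .
\]
This is again a subbundle whose formation commutes with base change. For a single subscheme we write $K_S^w$ and $M_S$.

\begin{lemma}\label{lem:M}
\begin{enumerate}
\item[(a)] $\cM_S$ contains $L_S\otimes\cO_B$.
\item[(b)] For $\emptyset\ne S'\subseteq S$, the projection $V_S\to V_{S'}$ maps $\cM_S$ into $\cM_{S'}$.
\item[(c)] For the subscheme $Z_p$ we have $M_S=L_S+kp_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every fibre contains $0$, so the subbundle $\cK_S^0$ has rank zero. Let $\lambda$ be a local section of $\cK_S^1$ and let $s\in L$. The translate $\lambda+\lambda(s_S)$ lies in $\cK_S$. Hence $\lambda(s_S)\in\cK_S^0=0$.

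(b) Multiplication by $\prod_{j\in S\setminus S'}a_j$ shows that $\cK_{S'}^1\subseteq\cK_S^1$.

(c) The section \eqref{eq:lambda} vanishes on $Z_p$ if and only if it vanishes on the dense open subset $L+kp$.
\end{proof}

Apply this to the universal family $\cZ$ over $H$. This family is $G$-invariant and its fibres contain $0$, because these conditions are closed and hold on $\tau(U)$. Since $H$ is connected, Lemma \ref{lem:M} shows that $\cM_S$ has rank $r(S)+1$ for $S\in\cA$. For $S\notin\cA$ we have $\cM_S=V_S\otimes\cO_H$, of rank $r(S)$. The line subbundles $\cM_S/L_S\subseteq Q_S\otimes\cO_H$, for $S\in\cA$, define a morphism $\sigma\colon H\to\prod_{S\in\cA}\PP(Q_S)$. By Lemma \ref{lem:M}(c), $\sigma\circ\tau$ is the inclusion of $U$. So we have a proper birational morphism
\[
\sigma\colon H\to Y_L .
\]

\subsection{The fibres of $\sigma$ are finite}
Fix a closed point $y\in Y_L$. All members $Z$ of $\sigma^{-1}(y)$ have the same spaces $M_S$, and these satisfy
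\[
L_S\subseteq M_S\subseteq V_S,\qquad \dim M_S\le r(S)+1 .
\]
View a point $x\in X$ as a tuple of lines $x_i\subseteq k\oplus V_i$. Let $\Sigma\subseteq X$ be the set of $x$ satisfying, for every nonempty $S$, the condition
\begin{equation}\label{eq:star}
\text{there is a nonzero }(a,v)\in k\oplus M_S\text{ with }(a,v_i)\in x_i\text{ for all }i\in S.
\end{equation}
Some of the vectors $(a,v_i)$ are allowed to be zero. The set $\Sigma$ depends only on $y$.

\begin{lemma}\label{lem:Sigma}
The set $\Sigma$ is closed, contains every $Z\in\sigma^{-1}(y)$, and has dimension at most $e$.
\end{lemma}

\begin{proof}
Let $M_S$ vary over $H$. Condition \eqref{eq:star} then defines a closed subset of $X\times H$, because it is the image of a closed subset of $X\times\PP(\cO_H\oplus\cM_S)$. This closed subset contains the fibre $Z_p$ over each point of $\tau(U)$: for $x\in L+kp$, take $(a,v)=(1,x_S)$. These fibres are dense in $\cZ$, since the flat morphism $\cZ\to H$ is open. So the closed subset contains $\cZ$. This proves the first two assertions.

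For the third, let $x\in\Sigma$. Put $S_0=[n]$. Given a nonempty $S_j$, choose $w_j=(a,v)$ as in \eqref{eq:star} for $S=S_j$, and put
\[
S_{j+1}=\{i\in S_j:(a,v_i)=0\}.
\]
This is a proper subset of $S_j$ because $w_j\ne0$. We obtain a chain $S_0\supsetneq\dots\supsetneq S_c\supsetneq S_{c+1}=\emptyset$. For $i\in S_j\setminus S_{j+1}$, the line $x_i$ is spanned by the vector $(a,v_i)$ obtained from $w_j$. So $x$ is determined by the chain and the points $[w_0],\dots,[w_c]$.

If $j<c$, then $S_{j+1}\ne\emptyset$. Hence $w_j=(0,v)$ with $v$ in
\[
N_j=\ker(M_{S_j}\to V_{S_{j+1}}).
\]
The image of $M_{S_j}$ in $V_{S_{j+1}}$ contains $L_{S_{j+1}}$, so $\dim\PP(N_j)\le r(S_j)-r(S_{j+1})$. Thus $x$ lies in the image of a morphism, depending only on the chain, that is defined on an open subset of
\[
\PP(N_0)\times\dots\times\PP(N_{c-1})\times\PP(k\oplus M_{S_c}).
\]
This product has dimension at most
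\[
\sum_{j<c}\bigl(r(S_j)-r(S_{j+1})\bigr)+r(S_c)+1=r([n])+1=e .
\]
There are finitely many chains, so $\dim\Sigma\le e$.
\end{proof}

Each $Z\in\sigma^{-1}(y)$ is reduced of pure dimension $e$. By Lemma \ref{lem:Sigma} it is a union of irreducible components of $\Sigma$, so there are only finitely many such $Z$. Hence $\sigma$ is a finite birational morphism from an integral scheme onto the normal variety $Y_L$. It is therefore an isomorphism, and its inverse extends $\tau$. This proves Theorem \ref{B}. \qed

\begin{remark}
Some authors replace the Chow variety by its seminormalization. This does not affect the result. The closed immersion of the normal variety $Y_L$ lifts to the seminormalization, and the lift is again a closed immersion.
\end{remark}

\section{Screens and the proof of Theorem \ref{A}}\label{sec:T}

In this section and the next, $E=\ZZ^d$, all $V_i$ equal $E$, and $L\subset E^n$ is the diagonal. We use the same letters after base change. Thus $X=(\PP^d)^n$, $G=G_d$, $Q_S=E^S/E$ and $\cA=\{S:|S|\ge2\}$.

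A \emph{system of screens} on a scheme $B$ is a collection of line subbundles $\ell_S\subseteq Q_S\otimes\cO_B$, for $|S|\ge2$, such that the projection $Q_S\to Q_{S'}$ maps $\ell_S$ into $\ell_{S'}$ whenever $S'\subseteq S$. Such systems are represented by a closed subscheme
\[
\bT_{d,n}\subseteq\prod_{|S|\ge2}\PP(Q_S)
\]
over $\ZZ$. By \cite[Theorem 3.6.2]{CGK}, its base change to any field is $T_{d,n}$. A configuration $p$ of distinct points has the screens $\ell_S=\langle p_S\rangle$.

\begin{lemma}\label{lem:T}
The scheme $\bT_{d,n}$ is smooth over $\ZZ$. In each geometric fibre, the screens of configurations of distinct points are dense.
\end{lemma}

\begin{proof}
Given a geometric point $y$, define a family $\cN$ of subsets of $[n]$ recursively, starting with $[n]\in\cN$. For $S\in\cN$, a generator of $\ell_S(y)$ is a nonconstant function on $S$, taken modulo constants. Its level sets partition $S$ into at least two blocks. Add to $\cN$ the blocks of size at least two, and call them the children of $S$. Let $S^\flat\subseteq S$ contain exactly one element of each block. Restriction gives an isomorphism over $\ZZ$,
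\[
Q_S\cong Q_{S^\flat}\oplus\bigoplus_{C\text{ child of }S}Q_C .
\]

For any $S$ with $|S|\ge2$, let $\widehat S$ be the smallest member of $\cN$ containing $S$. The map $\ell_{\widehat S}\to\ell_S$ is nonzero at $y$. Let $O\subseteq\bT_{d,n}$ be the open neighbourhood of $y$ on which all these maps are isomorphisms. On $O$, the screens are determined by the $\ell_S$ with $S\in\cN$. Each of these is the graph of a map $\ell_{S^\flat}\to\bigoplus_C\ell_C$.

Conversely, working upwards from the minimal members of $\cN$, choose arbitrary line subbundles $\ell_{S^\flat}\subseteq Q_{S^\flat}$ and arbitrary maps $\ell_{S^\flat}\to\bigoplus_C\ell_C$, and define $\ell_S$ as the graph. These choices are parametrized by a tower $O'$ of vector bundles over $\prod_{S\in\cN}\PP(Q_{S^\flat})$. Consider the open subset of $O'$ where $\ell_{\widehat S}\to Q_S$ is nowhere zero for all $|S|\ge2$. There the images of these maps form a system of screens, because $S'\subseteq S$ implies $\widehat{S'}\subseteq\widehat S$. The two constructions are inverse to each other. So $O$ is open in $O'$, and hence smooth over $\ZZ$.

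In each geometric fibre of $O'$, all the maps $\ell_{S^\flat}\to\ell_C$ are nonzero on a dense open set. At points of $O$ in this set, every map $\ell_{[n]}\to\ell_S$ is an isomorphism, so the screens come from distinct points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{lem:T}, the variety $T_{d,n}$ over $k$ is the reduced closure of the screens of configurations of distinct points. That closure is $Y_L$. Now apply Theorem \ref{B}.
\end{proof}

\section{Proof of Theorem \ref{C}}

\subsection{The Hilbert polynomial}

\begin{lemma}\label{lem:P}
If $n\ge2$ and $p_1,\dots,p_n\in k^d$ are distinct, then $Z_p$ has Hilbert polynomial $P_{d,n}$.
\end{lemma}

\begin{proof}
Consider the birational map
\[
\PP^{d+1}\dashrightarrow Z_p,\qquad [a:t:s]\longmapsto([a:tp_i+s])_i .
\]
Its $i$th component is the projection from $c_i=[0:1:-p_i]$. So it becomes a morphism on the blow-up of the distinct points $c_1,\dots,c_n$. The variety $Z_p$ is normal by Theorem \ref{thm:Brion}. Hence, for $u\in\NN^n$, the space $H^0(Z_p,\cO(u))$ consists of the forms of degree $|u|$ on $\PP^{d+1}$ that vanish to order at least $u_i$ at each $c_i$.

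The point $c_i$ imposes $\binom{u_i+d}{d+1}$ conditions, and all these conditions are independent. To see this, fix $i$, and for $j\ne i$ choose a linear form $f_j$ vanishing at $c_j$ but not at $c_i$. The forms $g\prod_{j\ne i}f_j^{u_j}$ with $\deg g=u_i$ satisfy the conditions at all $c_j$ with $j\neq i$, and they realize every jet of order less than $u_i$ at $c_i$. So $h^0(Z_p,\cO(u))=P_{d,n}(u)$. The higher cohomology vanishes by Proposition \ref{prop:CS}(a).
\end{proof}

Consequently, Proposition \ref{prop:CS} applies to $P_{d,n}$ over every algebraically closed field. In particular, a subscheme with this Hilbert polynomial is reduced of pure dimension $d+1$. Its multidegrees are those of $Z_p$, so they are at most $1$.

\subsection{The moduli scheme}
Work over $\ZZ$, and write $\Hilb$ for $\Hilb_{P_{d,n}}(X)$. The invariant families are represented by a closed subscheme $\Hilb^G\subseteq\Hilb$. Indeed, the condition $gZ=Z$ defines a closed subscheme of $G\times\Hilb$, and $\Hilb^G$ is cut out by the coefficients of its local equations in a basis of the free $\ZZ$-module $\cO(G)$.

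The locus in $\Hilb^G$ where the fibre meets $V=(\A^d)^n$ is open, by flatness. It is also closed, since a $\Gm$-invariant closed subset meets $V$ if and only if it contains $0$. So the functor in Theorem \ref{C} is represented by an open and closed subscheme $\cH\subseteq\Hilb^G$, which is projective over $\ZZ$.

The construction of $\cM_S$ and the proof of Lemma \ref{lem:M} apply unchanged to families in $\cH(B)$, for any noetherian $B$. Apart from invariance and flatness, they use only that the geometric fibres contain $0$ and satisfy Proposition \ref{prop:CS}(a).

\subsection{Geometric points}
For $i\ne j$, let $\Omega_{ij}\subseteq X$ be the open subscheme where $x_i$ and $x_j$ lie in $\A^d$ and are distinct. Put $\Omega=\bigcup\Omega_{ij}$. Points of $\Omega$ have trivial stabilizer, so their orbits have dimension $d+1$.

\begin{lemma}\label{lem:deg}
Let $m\in\NN^n$ with $|m|=d+1$, and let $x\in X(k)$. Suppose that the points $x_i$ with $m_i>0$ lie in $\A^d$ and are not all equal. Then $\deg_m\overline{Gx}\ge1$.
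\end{lemma}

\begin{proof}
Choose a sequence $i_0,\dots,i_d$ in which each $i$ occurs $m_i$ times and $x_{i_0}\ne x_{i_1}$. For linear forms $\lambda_0,\dots,\lambda_d$ on $k^d$, consider the $d+1$ linear forms
\[
(s,t)\longmapsto\lambda_j(s+tx_{i_j})
\]
on $k^d\oplus k$. They are independent when $\lambda_1,\dots,\lambda_d$ is a basis, $\lambda_0=\lambda_1$ and $\lambda_1(x_{i_0}-x_{i_1})\ne0$. So they are independent for general $\lambda_j$. For general constants $\alpha_j$, the equations $\lambda_j(s+tx_{i_j})=\alpha_j$ then have a solution with $t\ne0$. Thus a general product of linear subspaces of codimensions $m_i$ meets $Gx$.
\end{proof}

\begin{lemma}\label{lem:points}
Let $Z\in\cH(k)$.
\begin{enumerate}
\item[(a)] $\dim M_S=d+1$ for all $S$ with $|S|\ge2$.
\item[(b)] $Z$ meets every $\Omega_{ij}$, and every irreducible component of $Z$ is the closure of an orbit in $\Omega$.
\end{enumerate}
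\end{lemma}

\begin{proof}
(a) Let $Z_S\subseteq(\PP^d)^S$ be the reduced image of $Z$. Since $Z$ is reduced, a form of degree $u\in\NN^S$ vanishes on $Z_S$ if and only if it vanishes on $Z$. By Proposition \ref{prop:CS}(a), such forms make up a subspace of codimension $P_{d,n}(u)=P_{d,|S|}(u)$, where on the left $u$ is extended by zeros. So $Z_S$ has Hilbert polynomial $P_{d,|S|}$, and Proposition \ref{prop:CS} applies to $Z_S$.

It follows that $Z_S\cap V_S$ is reduced of pure dimension $d+1$. It is nonempty because it contains $0$. Each of its components is $G$-invariant, and contains a point $q\notin L_S$ because $\dim L_S=d$. That component therefore equals $L_S+kq$.

Suppose that there are two distinct components $L_S+kq$ and $L_S+kq'$. Then there are $i,j\in S$ with $q_i\ne q_j$ and $q'_i\ne q'_j$. Indeed, choose $i,j$ with $q_i\ne q_j$. If $q'_i=q'_j$, choose $l$ with $q'_l\ne q'_i$; then one of the pairs $\{i,l\}$, $\{j,l\}$ works. Take $m$ with $m_i=d$, $m_j=1$ and all other entries zero. Lemma \ref{lem:deg}, applied in $(\PP^d)^S$ to both components, gives $\deg_mZ_S\ge2$. This is a contradiction. Hence
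\begin{equation}\label{eq:linear}
Z_S\cap V_S=L_S+kq\quad\text{as schemes, for some }q\in V_S\setminus L_S .
\end{equation}
By Proposition \ref{prop:CS}(b) for $Z_S$, the ideal of this linear space is generated by $K_S=\bigoplus_{w\ge1}K_S^w$. The linear forms in the ideal are therefore exactly $K_S^1$. So $M_S=L_S+kq$.

(b) The first assertion is \eqref{eq:linear} for $S=\{i,j\}$. Let $C$ be a component of $Z$. Choose $m$ with $\deg_mC>0$, and let $S$ be the support of $m$. Since $|m|=d+1$ and all $m_i\le d$, we have $|S|\ge2$. By \eqref{eq:linear} there is $x\in Z$ whose projection lies in $V_S\setminus L_S$. Then $x\in\Omega$, so $\overline{Gx}$ is a component of $Z$. By Lemma \ref{lem:deg}, $\deg_m\overline{Gx}\ge1$. As $\deg_mZ\le1$, we conclude that $C=\overline{Gx}$.
\end{proof}

\subsection{Reconstruction from screens}
Let $\cZ\in\cH(B)$. By Lemmas \ref{lem:M} and \ref{lem:points}(a), the quotients $\ell_S=\cM_S/L_S$ form a system of screens on $B$. This construction commutes with base change, so it defines a morphism of $\ZZ$-schemes
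\[
\sigma\colon\cH\to\bT_{d,n}.
\]

\begin{lemma}\label{lem:mono}
For noetherian $B$, a family $\cZ\in\cH(B)$ is determined by its screens $\ell_S$ with $|S|\le3$.
\end{lemma}

\begin{proof}
Fix $i\ne j$. Let $W_{ij}\subseteq\Omega_{ij}\times B$ be the closed subscheme cut out by $\cK^1_{\{i,j\}}$ and by $\cK^1_{\{i,j,l\}}$ for all $l\ne i,j$. It depends only on the screens with $|S|\le3$, and it contains $\cZ\cap(\Omega_{ij}\times B)$.

We compute its points with values in a ring $A$ over $B$, working Zariski locally on $\operatorname{Spec}A$. Call a vector unimodular if its coordinates generate the unit ideal. A point of $\Omega_{ij}$ has $x_i=[1:v_i]$ and $x_j=[1:v_j]$, with $q=v_j-v_i$ unimodular. Identify $Q_{\{i,j\}}=E$ and $Q_{\{i,j,l\}}=E\oplus E$ by subtracting the $i$th entry.

The equations $\cK^1_{\{i,j\}}$ say that $q$ lies in $\ell_{\{i,j\}}$, and hence generates it. Assume this. Since $\ell_{\{i,j,l\}}$ projects into $\ell_{\{i,j\}}$, it has a generator of the form $(bq,w)$, where $(b,w)\in A\oplus A^d$ is unimodular. By \eqref{eq:lambda}, the equations $\cK^1_{\{i,j,l\}}$ on $x_l=[a:v]$ say that $(av_i,av_j,v)\in\cM_{\{i,j,l\}}$, that is,
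\[
(aq,\;v-av_i)\in A\cdot(bq,w).
\]
Since $q$ is unimodular, this is equivalent to $(a,v-av_i)\in A\cdot(b,w)$. Both of these vectors are unimodular, so there is exactly one solution, namely $x_l=[b:w+bv_i]$.

Thus $x\mapsto(x_i,x_j)$ identifies $W_{ij}$ with the complement of $L_{\{i,j\}}\times B$ in the total space of $\cM_{\{i,j\}}$. In particular, the geometric fibres of $W_{ij}\to B$ are integral of dimension $d+1$. By Lemma \ref{lem:points}(b), the geometric fibres of its closed subscheme $\cZ\cap(\Omega_{ij}\times B)$ are nonempty of dimension $d+1$. So the two schemes have the same fibres. Since $\cZ$ is flat over $B$, the ideal of this closed subscheme restricts to zero on every fibre, and it vanishes by Nakayama's lemma. Hence
\[
\cZ\cap(\Omega_{ij}\times B)=W_{ij}.
\]

The screens with $|S|\le 3$ therefore determine $\cZ\cap(\Omega\times B)$. By flatness, every associated point of $\cZ$ is an associated point of its fibre \cite[3.3.1]{EGA}. The fibres are reduced, so these are generic points of fibres, and they lie in $\Omega\times B$ by Lemma \ref{lem:points}(b). Hence $\cZ$ is the scheme-theoretic closure of $\cZ\cap(\Omega\times B)$.
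\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Lemma \ref{lem:mono}, $\sigma$ is a monomorphism. It is proper, so it is a closed immersion. For every $k$ and every configuration $p$ of distinct points, Lemma \ref{lem:P} gives $Z_p\in\cH(k)$. By Lemma \ref{lem:M}(c), $\sigma(Z_p)$ is the system of screens of $p$. By Lemma \ref{lem:T}, these points are dense in each geometric fibre, so $\sigma$ is surjective. By the same lemma, $\bT_{d,n}$ is reduced. A surjective closed immersion into a reduced scheme is an isomorphism.

The last assertion of the theorem follows because $\cH$ is open and closed in $\Hilb^G$ and $T_{d,n}$ is connected.
\end{proof}

Lemma \ref{lem:mono} used only pairs and triples. This gives the following extension of \cite[Theorem 5.1]{GG} from $d=1$ to all $d$.

\begin{corollary}
For $n\ge3$, the product of forgetful maps $\bT_{d,n}\to\prod_{|S|=3}\bT_{d,3}$ is a closed immersion.
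\end{corollary}

\begin{proof}
By Theorem \ref{C} and Lemma \ref{lem:mono}, it is a proper monomorphism.
\end{proof}

\begin{remark}
The condition in Theorem \ref{C} that the fibres meet $(\A^d)^n$ cannot be dropped. For $d=n=2$, the variety $Z_p$ is a hypersurface of bidegree $(1,1)$ in $\PP^2\times\PP^2$. The boundary $\{a_1a_2=0\}$ is an invariant hypersurface of the same bidegree.
\end{remark}

\section{Further cases of Theorem \ref{B}}

Let $\Lambda_i\subseteq\PP(V/L)$ be the projectivization of the image of $V_i$. The kernel of $V/L\to Q_S$ is the sum of the images of the $V_i$ with $i\notin S$. So $Y_L$ is the blow-up of $\PP(V/L)$ along the product of the ideals of all proper linear subspaces spanned by some of the $\Lambda_i$. Every collection of linear subspaces that spans a projective space arises from some $L$.

\begin{example}[Line arrangements]\label{ex:AG}
Fix distinct points $q_1,\dots,q_n$ on the line at infinity of $\PP^2$, with $n\ge3$. Consider the $G_2$-orbit closures of general $n$-tuples of lines whose $i$th member passes through $q_i$. Let $C_q$ be the closure of this set of cycles in the Chow variety of $(\check\PP^2)^n$. Ascher and Gallardo \cite[Theorem 1.4]{AG} prove, over $\mathbb C$ and for generic $q$, that their moduli space $R_{1^n}(q)$ of stable line arrangements is the normalization of $C_q$.

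The lines through $q_i$ form a pencil $\{\lambda_i=c_i\}$, where $\lambda_i$ is a linear form on $k^2$ and $c_i\in\PP^1$. The element $(s,t)\in G_2$ acts by $c_i\mapsto tc_i+\lambda_i(s)$. So $C_q$ is the Chow quotient of $(\PP^1)^n$ by $L\rtimes\Gm$, where $L$ is the image of $(\lambda_1,\dots,\lambda_n)\colon k^2\to k^n$. By Theorem \ref{B}, $C_q$ is normal for every $q$. In their setting we conclude that $R_{1^n}(q)\cong C_q$, with no normalization.
\end{example}

\begin{example}[Rational surfaces]
Take $n$ distinct points of $\PP^2$, not all on a line. Let $L\subset k^n$ be the space of linear relations among vectors representing them. Blowing up a line in $\PP^2$ has no effect, so $Y_L$ is the blow-up of $\PP^2$ at the $n$ points. Thus every such surface is a Chow quotient of $(\PP^1)^n$ by $\Ga^{n-3}\rtimes\Gm$. In particular, every smooth cubic surface is a Chow quotient of $(\PP^1)^6$.
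\end{example}

\begin{example}[A singular quotient]\label{ex:sing}
Let $n=5$, $V_i=k$ and $L=k\cdot(1,1,1,1,0)$. The $\Lambda_i$ are five points of $\PP^3$, no three collinear, of which the first four are coplanar. The lines $\langle\Lambda_1,\Lambda_2\rangle$ and $\langle\Lambda_3,\Lambda_4\rangle$ meet at the class of $(0,0,1,1,0)$. Every other proper span through that point is a plane. Near this point, $Y_L$ is therefore the blow-up of $\A^3$ along the ideal $(x,z)(y,z)$. Its chart $z=\alpha x=\beta y$ is the quadric cone $\{\alpha x=\beta y\}\subset\A^4$. So ``normal and Cohen--Macaulay'' in Theorem \ref{B} cannot be improved to ``smooth''.
\end{example}

\end{document}
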